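\documentclass[amsmath,amssymb]{revtex4}

\newcommand{\dd}{{\rm d}}
\newcommand{\rs}{r_{\odot}}
\newcommand{\mb}{\bar{m}}
\newcommand{\av}[1]{\langle #1 \rangle}

\begin{document}

\title{On the dynamical selection of screened spacetimes in metric $f(R)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the nonlinear evolution of the scalaron around a spherical star in the weak field limit of metric $f(R)$ gravity. It has been argued that the configuration with $\gamma_{\rm PPN}\approx 1$ is unnatural when the scalaron is heavy inside the star. We prove that in chameleon models this configuration is an attractor. Every spherical disturbance with energy $E$ below a threshold set by the ambient medium decays, and the time integral of the squared deviation of the scalar charge at distance $r$ is at most a constant times $r^2E$. The threshold and the constant are uniform in the scalaron mass inside the star, and the disturbance need not be small there. Without the threshold, and even for arbitrary radial motion of the stellar matter, we obtain explicit bounds on the mean square charge. Naturalness therefore puts no upper bound on the scalaron mass in the Sun.
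\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

One of the simplest explanations offered for the accelerating expansion of the Universe~\cite{SN} is to add a function of the Ricci scalar to the gravitational action:
\begin{equation}
 S=\frac{1}{2\kappa}\int \dd^4x\sqrt{-g}\,[R+f(R)]+S_{\rm m}\,,\qquad \kappa\equiv 8\pi G\,.
\end{equation}
In the metric formulation this theory propagates the scalaron $F\equiv\partial f/\partial R$. A light scalaron shifts the Parametrized Post-Newtonian parameter to $\gamma_{\rm PPN}\approx1/2$~\cite{half}, whereas the measured value is within a few times $10^{-5}$ of one~\cite{Cassini}. The models of Refs.~\cite{HS,Starobinsky} escape through the chameleon mechanism~\cite{KW,Faulkner}: the scalaron mass $m_R$ grows with the density, and only a thin shell of the Sun sources the field.

Kainulainen and Sunhede~\cite{KS} raised an objection to this escape. Stability in time~\cite{DK} calls for $m_R^2>0$, but static deviations from the screened solution then grow outwards like $e^{m_Rr}$. Unless $m_R\lesssim1/\rs$, where $\rs$ is the stellar radius, the acceptable central boundary conditions reduce to practically a single point, surrounded by solutions with $\gamma_{\rm PPN}\approx1/2$. They found no dark energy model meeting all of their requirements, and left open whether time evolution could single out the screened solution.

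Much has been learned since. Static screened stars have been constructed also in the relativistic regime~\cite{relstars}, and their linear perturbations have been studied~\cite{Silvestri,Mendes}. Large excursions of the scalaron can reach a curvature singularity~\cite{Frolov}, which an $R^2$ term removes~\cite{cure}. The works closest to ours follow the nonlinear evolution of a chameleon numerically. Nakamura {\em et al.}~\cite{Nakamura} found, in a planar approximation, that large density perturbations can locally restore the fifth force. Dima, Bezares and Barausse~\cite{Dima} found screened neutron stars stable against small radial perturbations, for parameters where the hierarchy of scales is far milder than in reality. The nonlinear theorems that we know of concern small data, for $f(R)$ gravity near Minkowski space~\cite{LM} or for quadratic Klein-Gordon equations~\cite{Shatah,GuoShen,LP}. Smallness is a severe restriction here: in the example used below, an expansion around the screened solution inside the Sun requires $|\delta F|\ll10^{-60}$.

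In this paper we answer the question of Ref.~\cite{KS} for the nonlinear scalaron equation, in the spherical weak field setting in which it was posed. First, we bound the mean square deviation of the scalar charge from its screened value for initial data with no smallness imposed. Second, we extend the static thin-shell bound to stars whose matter moves in an arbitrary way. Third, and this is our main result, we prove that below an energy threshold the deviation is square integrable over all time, and that the field converges to the screened solution. The estimates are uniform as $m_R\rs\to\infty$. They follow from an inequality which compares the field outside the star with its own derivatives, and which uses only the {\em sign} of $m_R^2$ in the interior.

The tools have known origins. Exchanging the roles of space and time, so that a restoring force preserves positivity, is the idea behind the oscillation theorems of Cazenave and Haraux~\cite{CH}, and a similar exchange underlies the global attraction results of Komech~\cite{Komech}. Our exterior identities are of Morawetz type~\cite{Morawetz}. At large distances we use the absence of three-wave resonances, as in normal form arguments~\cite{Shatah,GuoShen}.

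We set up the problem and recall the static solution in Sec.~\ref{sec:setup}. Section~\ref{sec:time} contains the estimates which need no energy threshold, and Sec.~\ref{sec:attr} the proof of attraction. We conclude in Sec.~\ref{sec:summary}.

\section{Solar System constraints and the screened configuration}
\label{sec:setup}

The trace of the field equations is $3\Box F=\Sigma+\kappa T$, where $\Sigma\equiv R(1-F)+2f$. Let us write $\rho\equiv-T$ and regard $W\equiv\Sigma/3$ as a function of $F$. In the weak field limit the wave operator is that of flat space, and
\begin{equation}
 \ddot F-\nabla^2F+W(F)=\frac{\kappa\rho}{3}\,,\qquad
 m_R^2\equiv W_{,F}=\frac{1+F-RF_{,R}}{3F_{,R}}\,.
\label{eq:wave}
\end{equation}
Dots and primes denote derivatives with respect to $t$ and $r$. Our results concern spherically symmetric $C^2$ solutions of Eqn.~(\ref{eq:wave}) on a time interval $0\le t\le\tau$. No further approximation is made in the proofs.

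Outside a star of mass $M_\odot$ the two metric potentials are, up to constants, $\Phi=-GM_\odot/r-F/2$ and $\Psi=-GM_\odot/r+F/2$. The local value of $\gamma_{\rm PPN}$ is thus set by the scalar charge $Q$:
\begin{equation}
 Q(t,r)\equiv-r^2F'\,,\qquad
 \gamma_{\rm PPN}=\frac{\Psi'}{\Phi'}=\frac{2GM_\odot-Q}{2GM_\odot+Q}\,.
\end{equation}
An unscreened star has $Q=2GM_\odot/3$, while observations require $|Q|\lesssim10^{-5}GM_\odot$.

As in Ref.~\cite{KS}, the star is embedded in a medium of constant density $\rho_\infty$. We denote the ambient value of the scalaron by $-b<0$, so that $\Sigma(-b)=\kappa\rho_\infty$, and its mass there by $m_\infty>0$. We make three assumptions.

(i) The function $W$ is $C^3$, nondecreasing and convex on an interval that contains $[-5b/4,0)$ and the values taken by $F$. In other words $m_R^2$ is nonnegative and grows with $F$. Moreover, the following average is finite:
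\begin{equation}
 \mb^2\equiv2\int_0^1x\,m_R^2(-xb/2)\,\dd x\,.
\label{eq:mbar}
\end{equation}

(ii) The density is continuous, equals $\rho_\infty$ for $r\ge\rs$, and obeys $\kappa\rho_\infty\le\kappa\rho\le\Sigma(F_+)$ for some $F_+\in[-b,b/2]$. We also take $3\rs\le1/(64\mb)$, so that the scalaron is light in the ambient medium.

(iii) One has $F\le b/2000$ for $r\ge3\rs$. This is automatic in models where $F<0$. We show below that in models with an $R^2$ term it follows from the energy.

The standard example is the high curvature form of the models in Refs.~\cite{HS,Starobinsky}, with the $R^2$ term of Ref.~\cite{cure}:
\begin{equation}
 f=-2\Lambda+\frac{\mu^2}{n}\Big(\frac{\mu^2}{R}\Big)^{n}+\frac{R^2}{6M^2}\,,\qquad n>0\,.
\label{eq:model}
\end{equation}
With $s\equiv(\mu^2/R)^{n+1}$ one finds
\begin{equation}
 F=-s+\frac{R}{3M^2}\,,\qquad
 m_R^2=\frac{1-(n+2)s}{3(n+1)s/R+M^{-2}}\,.
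\end{equation}
Both grow with $R$ as long as $s<1/(n+2)$, and $m_R\le M$. For $F<0$ we have $m_R^2\le\mu^2|F|^{-(n+2)/(n+1)}/[3(n+1)]$, so $\mb$ is bounded uniformly in $M$. For $b\ll1$ and $M\gg m_\infty$ this gives $\mb^2\approx2^{(2n+3)/(n+1)}(1+1/n)\,m_\infty^2$. At negative $F$ of order one, far outside the weak field regime, we continue $W$ as a smooth, convex and nondecreasing function. Then $W_{,F}$ is bounded, and Eqn.~(\ref{eq:wave}) has a global smooth solution for any smooth data and density.

For numerical illustrations we take $n=1$, $b=10^{-11}$, $\rho_\infty=0.3$ GeV/cm$^3$ and $M\sim10^{13}$ GeV. Then $1/m_\infty\approx80$ pc and $\mb\rs\approx10^{-9}$. At a density of $1$ g/cm$^3$ one has $m_R\rs\sim10^{27}$, so the bound proposed in Ref.~\cite{KS} is grossly violated.

Let us recall the static solution $F_*$ for a time independent density. The constant $-b$ is a subsolution and $-b+(b+F_+)\min(1,\rs/r)$ is a supersolution, so a spherical solution exists between them. By the maximum principle it is the only solution that tends to $-b$ at infinity. Outside the star $y\equiv r(F_*+b)$ is bounded and obeys $y''=r[W(F_*)-W(-b)]\ge0$, so $y'\le0$ and $y'\to0$. Hence
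\begin{equation}
 -b\le F_*\le-b/2\,,\qquad F_*'\le0\qquad{\rm for}\ r\ge3\rs\,.
\label{eq:Fstar}
\end{equation}
In this region $y''\le\mb^2y$. Thus $y'^2-\mb^2y^2$ is nondecreasing with a nonpositive limit, and $|y'|\le\mb y$. The static charge $Q_*=y-ry'$ is therefore nonincreasing in $r$ and obeys the familiar thin-shell bound~\cite{KW,HS}
\begin{equation}
 0\le Q_*\le(b+F_+)\,\rs\,(1+\mb r)\,.
\label{eq:thin}
\end{equation}
So $F_*$ gives $\gamma_{\rm PPN}\approx1$ when $b\ll GM_\odot/\rs$. The issue is whether it is ever reached.

We will treat two cases together, each with its own reference field $F_0(r)$:
\begin{itemize}
\item[(a)] the density is time independent, and $F_0=F_*$;
\item[(b)] the density is any function $\rho(t,r)$ allowed by (ii), and $F_0=-b$.
\end{itemize}
In both cases $F_0$ is a static solution in the exterior and satisfies (\ref{eq:Fstar}). Let $u\equiv F-F_0$, with $u\to0$ at infinity, and define
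\begin{equation}
 U(r,u)\equiv\int_0^u[W(F_0+x)-W(F_0)]\,\dd x\ge0\,.
\end{equation}
We let $E$ be any constant such that
\begin{equation}
 \int_{3\rs}^\infty\Big(\frac12\dot u^2+\frac12u'^2+U\Big)r^2\dd r\le E\qquad{\rm for}\ 0\le t\le\tau\,.
\label{eq:E}
\end{equation}
The corresponding physical energy is $3E/4G$. In case (a) the same integral taken from $r=0$ is conserved, and we take $E$ to be its initial value. In case (b) the bound (\ref{eq:E}) is an assumption on the energy present outside the star.

Two values are useful for orientation. The gradient energy of an unscreened profile is of order $E_\odot\equiv(GM_\odot)^2/\rs$. If instead the star is placed suddenly in the undisturbed ambient field, then initially $u=-(F_*+b)$ and $\dot u=0$. Using $U\le uU_{,u}$ and the static equation multiplied by $F_*+b$, we find
\begin{equation}
 E\le\frac\kappa3\int_0^{\rs}(\rho-\rho_\infty)(F_*+b)\,r^2\dd r\le GM_\odot b\,.
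\label{eq:sudden}
\end{equation}

We will need three properties of $U$ for $r\ge3\rs$, with $\epsilon\equiv10^{-3}$:
\begin{equation}
 \partial_rU\le0\,,\qquad
 uU_{,u}-2U\ge-\frac12\mb^2u^2\,,\qquad
 U\le\frac12\mb^2u^2+\epsilon\,uU_{,u}\,.
\label{eq:Uprops}
\end{equation}
The first follows from $F_0'\le0$ and the convexity of $W$. For the third, write $U=u^2\int_0^1x\,W_{,F}(xF_0+(1-x)F)\,\dd x$. When $F\le0$ the argument is at most $-xb/2$, so $U\le\mb^2u^2/2$. When $F>0$ we have $U(r,u)\le U(r,-F_0)+FU_{,u}$, and $F\le\epsilon u$ by (iii) because $u\ge b/2$. For the second property, note that
\begin{equation}
 uU_{,u}-2U=\int_0^ux(u-x)\,W_{,FF}(F_0+x)\,\dd x\,.
\label{eq:cubic}
\end{equation}
This is nonnegative for $u\ge0$. For $u<0$ we use instead $uU_{,u}\ge U$ and $U\le\mb^2u^2/2$.

Finally, let us verify (iii) in models with an $R^2$ term. Suppose that $m_R\ge M_1$ for $F\ge b/4000$, where $M_1\approx M$ in our example, and let $w\equiv\max(F-b/4000,0)$. Then $U\ge M_1^2w^2/2$. Equation (\ref{eq:thin}) and the monotonicity of $Q_*$ give $\int_{3\rs}^\infty F_0'^2r^2\dd r\le b^2\rs$. Hence for $r\ge3\rs$
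\begin{equation}
 r^2w^2\le2\int_{3\rs}^\infty w|F'|\,r^2\dd r
 \le\frac{2\sqrt{2E}}{M_1}\big(\sqrt{2E}+b\sqrt{\rs}\big)\le\frac{6E+b^2\rs}{M_1}\,.
\end{equation}
Thus (iii) holds if $6E+b^2\rs\le5\times10^{-7}M_1\rs^2b^2$. In our example this allows $E$ up to $10^{19}E_\odot$, which is no restriction in the weak field limit.

\section{Nonlinear time stability}
\label{sec:time}

Let us begin with the only step that involves the interior of the star. Suppose that a $C^2$ function $v(t,r)$ vanishes at $r=0$ and satisfies $v''-\ddot v\ge0$ wherever $v>0$. We claim that for $r\le t\le\tau-r$
\begin{equation}
 v(t,r)\le I[v]\equiv\int_{t-r}^{t+r}\Big(|\dot v|+\frac12|v'|\Big)(t_1,r)\,\dd t_1\,.
\label{eq:side}
\end{equation}
Assume the contrary. Then everywhere on the segment $|t_1-t|\le r$ at radius $r$, the value of $v$ exceeds half of the integral of $|v'|$ over the segment. Consider the triangle $|t_1-t|\le r_1\le r$, which has this segment as its base and $(t,0)$ as its apex. Reading the wave equation as an evolution inwards in radius, d'Alembert's formula gives, with $d\equiv r-r_1$,
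\begin{equation}
 v(t_1,r_1)=\frac{v(t_1+d,r)+v(t_1-d,r)}{2}-\frac12\int_{t_1-d}^{t_1+d}v'(t_2,r)\,\dd t_2
 +\frac12\iint(v''-\ddot v)\,.
\end{equation}
The double integral runs over the characteristic triangle between $(t_1,r_1)$ and the base. The first two terms have a positive sum. Since $v$ vanishes at the apex, there is a point $(t_1,r_1)$ in the triangle with $v\le0$ and with $r_1$ as large as possible. For this point the double integral is nonnegative, so $v(t_1,r_1)>0$. This contradiction proves (\ref{eq:side}).

Now set $z\equiv ru$. In case (a) the quantity $z''-\ddot z=r[W(F)-W(F_*)]$ has the sign of $z$, {\em however large} $m_R$ may be. Thus (\ref{eq:side}) applies to both $z$ and $-z$.

In case (b) we have $z''-\ddot z=r[W(F)-\kappa\rho/3]$, which is nonpositive when $z<0$, so (\ref{eq:side}) applies to $-z$. For the other sign, choose a smooth concave function $\bar z(r)$ equal to $3br/2$ for $r\le\rs$ and to $2b\rs$ for $r\ge3\rs$. Where $z>\bar z$, one has $F>F_+$ inside the star and $F>-b$ outside it, and so $W(F)\ge\kappa\rho/3$. Since $\bar z''\le0$, the bound (\ref{eq:side}) applies to $z-\bar z$. Altogether, for $r\ge3\rs$,
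\begin{equation}
 |z|\le\sigma+I[z]\,,\qquad
 \sigma=0\ \ \text{in case (a)}\,,\qquad\sigma=2b\rs\ \ \text{in case (b)}\,.
\label{eq:zI}
\end{equation}

From here on we work in the region $r\ge3\rs$. With $H(r,z)\equiv r^2U(r,z/r)$ the field equation becomes
\begin{equation}
 \ddot z-z''+H_{,z}=0\,.
\label{eq:z}
\end{equation}
Using $r^2u'^2=z'^2-(z^2/r)'$ and $|u|\le\int_r^\infty|u'|\,\dd r$, the bound (\ref{eq:E}) implies
\begin{equation}
 \int_{3\rs}^\infty\Big(\frac12\dot z^2+\frac12z'^2+H\Big)\dd r\le E\,,\qquad z^2\le2rE\,.
\label{eq:Ez}
\end{equation}
We define the following functions of $r$, where all time integrals run from $0$ to $\tau$:
\begin{eqnarray}
 &&Y\equiv\int z^2\dd t\,,\qquad Z\equiv\int z'^2\dd t\,,\qquad K\equiv\int(\dot z^2+z'^2)\,\dd t\,,\nonumber\\
 &&A\equiv\int zH_{,z}\,\dd t\,,\qquad P\equiv\frac K2-\int H\,\dd t\,.
\end{eqnarray}
By the Cauchy-Schwarz inequality $\int_r^{\tau-r}I[z]^2\dd t\le5r^2K$. For these times we use $z^2\le6\sigma^2+6I^2/5$. The remaining times have total length at most $2r$, and there we use $z^2\le2rE$. Fixing a radius $\ell\ge3\rs$, we obtain
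\begin{equation}
 Y\le r^2(6K+4\tilde E)\quad{\rm for}\ r\ge\ell\,,\qquad
 \tilde E\equiv E+\frac{3\sigma^2\tau}{2\ell^2}\,.
\label{eq:poinc}
\end{equation}

It remains to bound $K$. Let $D\equiv zH_{,z}-2H=r^2(uU_{,u}-2U)$. Multiplying Eqn.~(\ref{eq:z}) by $z'$ gives
\begin{equation}
 \Big(\frac12\dot z^2+\frac12z'^2-H\Big)'=\partial_t(\dot zz')+\frac Dr-r^2\partial_rU\,.
\end{equation}
The last term is nonnegative by (\ref{eq:Uprops}), and $\int|\dot zz'|\,\dd r\le E$ at each time. Hence for $r_1<r_2$
\begin{equation}
 P(r_1)\le P(r_2)+2E-\int_{r_1}^{r_2}\frac{\dd r}{r}\int D\,\dd t\,.
\label{eq:mom}
\end{equation}
Multiplying Eqn.~(\ref{eq:z}) by $z$ instead gives
\begin{equation}
 \frac12Y''=\int(z'^2-\dot z^2)\,\dd t+A+[z\dot z]_0^\tau
 =2Z-2P+\int D\,\dd t+[z\dot z]_0^\tau\,.
\label{eq:lag}
\end{equation}

Choose a radius $L$ with $2\ell\le L\le1/(16\mb)$. By (\ref{eq:Uprops}) we have $D\ge-\mb^2z^2/2$ and $K\le2P+\mb^2Y+2\epsilon A$. Together with (\ref{eq:mom}) this yields, for $\ell\le r\le L$,
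\begin{equation}
 K(r)\le2P(L)+4E+\mb^2\int_\ell^L\frac{Y}{r_1}\,\dd r_1+\mb^2Y(r)+2\epsilon A(r)\,.
\label{eq:K}
\end{equation}
The term $A$ accounts for reflections off the steep part of the potential. We will absorb the last three terms after averaging over shells. For the shell $a\le r\le2a$ put $k=\pi/a$ and $\chi=\sin k(r-a)$, and define
\begin{equation}
 \av{g}_a\equiv\frac2a\int_a^{2a}\chi^2g\,\dd r\,,\qquad
 N\equiv\sup_{\ell\le a\le L/2}\av{K}_a\,.
\end{equation}
Note that $\av{1}_a=1$, that $N$ is finite, and that $\av{Y}_a\le4a^2(6N+4\tilde E)$ by (\ref{eq:poinc}).

An integration by parts over the shell gives $\int\chi'^2z^2=k^2\int\chi^2z^2-2\int\chi\chi'zz'$. Since $2|\chi\chi'zz'|\le\chi'^2z^2/2+2\chi^2z'^2$, it follows that
\begin{equation}
 \int_a^{2a}\chi'^2Y\,\dd r\le\int_a^{2a}\chi^2(2k^2Y+4Z)\,\dd r\,.
\label{eq:hardy1}
\end{equation}
Now average the first form of (\ref{eq:lag}). We have $(\chi^2)''/2=\chi'^2-k^2\chi^2$, and $\int_a^{2a}|z\dot z|\,\dd r\le\sqrt6\,aE$ by (\ref{eq:Ez}). Using (\ref{eq:hardy1}) we find
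\begin{equation}
 \av{A}_a\le3\av{K}_a+k^2\av{Y}_a+4\sqrt6\,E\le240N+168\tilde E\,.
\label{eq:A}
\end{equation}
Since $\chi^2+\chi'^2/k^2=1$, Eqn.~(\ref{eq:hardy1}) also gives
\begin{equation}
 \int_a^{2a}\frac Yr\,\dd r\le\frac32\av{Y}_a+\frac{2a^2}{\pi^2}\av{Z}_a\le a^2(37N+24\tilde E)\,.
\end{equation}
The interval $[\ell,L]$ is covered by the shell with $a=\ell$ and those with $a=2^{-j}L\ge\ell$, $j\ge1$. For these $\sum a^2\le7L^2/12$, so that
\begin{equation}
 \int_\ell^L\frac Yr\,\dd r\le L^2(22N+14\tilde E)\,.
\label{eq:Yint}
\end{equation}
We average (\ref{eq:K}), insert (\ref{eq:A}) and (\ref{eq:Yint}), and take the supremum over $a$:
\begin{eqnarray}
 N&\le&2P(L)+4E+\mb^2L^2(28N+18\tilde E)+2\epsilon(240N+168\tilde E)\nonumber\\
 &\le&2P(L)+0.59N+4.42\tilde E\,.
\end{eqnarray}
Therefore
\begin{equation}
 N\le5\max\{P(L),0\}+11\tilde E\,.
\label{eq:near}
\end{equation}
Finally, the deviation of the charge from that of the reference field is $Q-Q_0=z-rz'$. By (\ref{eq:poinc}),
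\begin{equation}
 \int_0^\tau\Big\langle\frac{(Q-Q_0)^2}{r^2}\Big\rangle_\ell\dd t\le14N+8\tilde E\,.
\label{eq:QN}
\end{equation}

The simplest way to close the estimate is to use the energy. By (\ref{eq:Ez}) the integral of $P$ over any range of radii is at most $E\tau$. Hence there is an $L$ between $1/(32\mb)$ and $1/(16\mb)$ for which $P(L)\le32\mb E\tau$. Inserting this in (\ref{eq:near}) and (\ref{eq:QN}) proves our first result.

\medskip
\noindent{\bf Result 1.} {\em Assume (i)--(iii) and let $3\rs\le\ell\le1/(64\mb)$. For a time independent density,
\begin{equation}
 \frac1\tau\int_0^\tau\Big\langle\frac{(Q-Q_*)^2}{r^2}\Big\rangle_\ell\dd t\le162\frac E\tau+2240\,\mb E\,.
\label{eq:R1a}
\end{equation}
For an arbitrary time dependent density,}
\begin{equation}
 \frac1\tau\int_0^\tau\Big\langle\frac{Q^2}{r^2}\Big\rangle_\ell\dd t\le972\frac{b^2\rs^2}{\ell^2}+162\frac E\tau+2240\,\mb E\,.
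\label{eq:R1b}
\end{equation}

Equation (\ref{eq:R1b}) is a dynamical version of the thin-shell bound (\ref{eq:thin}). It does not depend on how the matter moves, and so it holds also when the motion is driven by the scalaron itself. Whatever the fifth force does inside the star~\cite{Nakamura}, a mean square charge far above $(b\rs)^2$ requires a corresponding amount of energy outside it.

In our example the allowed range of $\ell$ extends to almost $10^5$ AU. Take $\ell=3\rs$ and $\tau\ge1/\mb\approx80$ yr. For $E=E_\odot$, Eqn.~(\ref{eq:R1a}) limits the root mean square of $(Q-Q_*)/GM_\odot$ to $10^{-2}$, to be compared with $2/3$ for an unscreened star. For the sudden formation of Eqn.~(\ref{eq:sudden}) the limit is about $2\times10^{-5}$. These limits weaken in proportion to $\ell$, and because of the term $\mb E$ they do not tend to zero as $\tau\to\infty$. We turn to this term next.

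\section{Is the screened configuration an attractor?}
\label{sec:attr}

The term $\mb E$ allows for the possibility that the radiated energy stays trapped within an ambient Compton wavelength of the star. We will now exclude this when the energy is too low to make the field strongly nonlinear {\em on that scale}. Closer to the star it may be as nonlinear as before.

Consider case (a). Let $\lambda\ge1$ be such that $\mb\le\lambda m_\infty$ and
\begin{equation}
 W_{,F}\ge\frac{m_\infty^2}{\lambda}\,,\qquad
 bW_{,FF}\le\lambda m_\infty^2\,,\qquad
 b^2|W_{,FFF}|\le\lambda m_\infty^2\qquad{\rm for}\ -\frac{5b}4\le F\le-\frac b4\,.
\label{eq:lambda}
\end{equation}
In the model (\ref{eq:model}), with $b\ll1$ and $M\gg m_\infty$, one can choose $\lambda$ to depend on $n$ alone. Below, $C$ denotes constants that depend only on $\lambda$. We assume that
\begin{equation}
 m_\infty\rs\le c\,,\qquad E\le c\,\frac{b^2}{m_\infty}\,,
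\label{eq:small}
\end{equation}
where $c>0$ will be chosen small depending only on $\lambda$. We rescale $t$, $r$ and $F$ so that $m_\infty=b=1$.

Fix $L=1/(16\mb)$ and $r_0=L/8$, and define $N$ with $\ell=3\rs$. For small $c$ we have $r_0\ge6\rs$. Moreover, for $r\ge r_0$, Eqn.~(\ref{eq:Ez}) gives $|u|\le1/4$, and $q(r)\equiv W_{,F}(F_*)$ lies in $[1,9/8]$. In this region (\ref{eq:lambda}) applies and $H\ge z^2/2\lambda$. The energy bound and the one-dimensional Sobolev inequality then give, at each time,
\begin{equation}
 \int_{r_0}^\infty z^2\dd r+\sup_{r\ge r_0}z^2\le CE\,.
\label{eq:L2}
\end{equation}
The interval $[r_0,4r_0]$ is covered by the central parts of a fixed number of the shells entering $N$. Using (\ref{eq:poinc}) and again the Sobolev inequality,
\begin{equation}
 \int_{r_0}^{4r_0}(Z+Y)\,\dd r+Y(4r_0)\le C(N+E)\,.
\label{eq:overlap}
\end{equation}
We introduce three quantities, all finite for finite $\tau$:
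\begin{equation}
 \mathcal{M}\equiv\int_{r_0}^\infty\Big(\frac{Z}{r^{3/2}}+\frac{Y}{r^{7/2}}\Big)\dd r\,,\qquad
 X\equiv\int_{r_0}^\infty\frac{\dd r}{r^{5/2}}\int z^4\dd t\,,\qquad
 \Xi\equiv\int_{2r_0}^\infty\frac{\dd r}{r}\Big|\int D\,\dd t\Big|\,.
\end{equation}

Let us first bound $N$ and $\mathcal M$ in terms of $\Xi$. Since $P$ is integrable in $r$, we can send $r_2\to\infty$ in (\ref{eq:mom}) along a sequence on which $P(r_2)\to0$. This gives $P(r)\le2E+\Xi$ for $r\ge2r_0$, and by (\ref{eq:near})
\begin{equation}
 N\le21E+5\,\Xi\,.
\label{eq:NXi}
\end{equation}
Next multiply the second form of (\ref{eq:lag}) by $\zeta r^{-3/2}$ and integrate over $r$. Here $\zeta$ is a smooth function rising from $0$ at $2r_0$ to $1$ at $r_1\equiv4r_0$. The terms containing $P$, $D$ and $z\dot z$ contribute at most $C(E+\Xi)$. The region where $\zeta$ varies is controlled by (\ref{eq:overlap}). Moving the derivatives of $Y''$ onto the weight, we obtain
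\begin{equation}
 2\int_{r_1}^\infty\frac{Z}{r^{3/2}}\,\dd r-\frac{15}8\int_{r_1}^\infty\frac{Y}{r^{7/2}}\,\dd r\le C(E+\Xi+N)\,.
\label{eq:far}
\end{equation}
Expanding $\int_{r_1}^\infty r^{-3/2}(z'-5z/4r)^2\dd r\ge0$ gives the Hardy inequality
\begin{equation}
 \frac{25}{16}\int_{r_1}^\infty\frac{Y}{r^{7/2}}\,\dd r\le\int_{r_1}^\infty\frac{Z}{r^{3/2}}\,\dd r+\frac{5\,Y(r_1)}{4\,r_1^{5/2}}\,.
\end{equation}
Because $(15/8)(16/25)=6/5<2$, these two inequalities bound both integrals. With (\ref{eq:overlap}) and (\ref{eq:NXi}) we conclude that
\begin{equation}
 \mathcal M\le C(E+\Xi)\,.
\label{eq:MXi}
\end{equation}

It remains to show that $\Xi$ is small compared with $\mathcal M$. By (\ref{eq:cubic}) and (\ref{eq:lambda}),
\begin{equation}
 \Xi\le C\int_{2r_0}^\infty\frac{\dd r}{r^2}\Big|\int z^3\dd t\Big|+CX\,.
\label{eq:Xi}
\end{equation}
The quartic term is easy. Integrating $(r^{-5/2}z^2)'$ in from infinity shows that
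\begin{equation}
 \sup_{r\ge r_0}\frac{z^2}{r^{5/2}}\le\int_{r_0}^\infty\Big(\frac{z'^2}{r^{3/2}}+\frac72\frac{z^2}{r^{7/2}}\Big)\dd r\,.
\end{equation}
Multiplying by $\int_{r_0}^\infty z^2\dd r\le CE$ and integrating over time, we get
\begin{equation}
 X\le CE\mathcal M\,.
\label{eq:X}
\end{equation}

For the cubic term we use the fact that three waves with frequencies near the mass cannot resonate. Let $\vartheta(t)$ rise smoothly from $0$ for $t\le0$ to $1$ for $t\ge1$, and put $\theta=\vartheta(t)\vartheta(\tau-t)$ and $\xi=\theta z$. By (\ref{eq:L2}), replacing $z$ by $\xi$ in the cubic term of (\ref{eq:Xi}) costs at most $CE^{3/2}$. The function $\xi$ has compact support in time and obeys
\begin{equation}
 \ddot\xi-\xi''+q\xi=g\,,\qquad g\equiv\theta(qz-H_{,z})+2\dot\theta\dot z+\ddot\theta z\,.
\end{equation}
Let $\|\cdot\|_p$ be the $L^p$ norm in time at fixed $r$. Since $|qz-H_{,z}|\le Cz^2/r$, we have
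\begin{equation}
 \int_{r_0}^\infty r^{-3/2}\|g\|_2^2\,\dd r\le C(X+E)\,.
\label{eq:g}
\end{equation}
Choose a smooth even function $0\le\psi(\omega)\le1$ which equals one for $3/4\le|\omega|\le5/4$ and vanishes unless $0.7\le|\omega|\le1.3$. With a hat denoting the Fourier transform in time, split $\xi=\xi_0+\xi_1$, where $\hat\xi_0=\psi\hat\xi$. No three frequencies in the support of $\psi$ add up to zero, so $\int\xi_0^3\,\dd t=0$ over the real line. Also $\|\xi_0\|_4\le C\|\xi\|_4$, because $\xi_0$ is the convolution of $\xi$ with an integrable kernel. From $\xi^3-\xi_0^3=\xi_1(\xi^2+\xi\xi_0+\xi_0^2)$ it follows that
\begin{equation}
 \Big|\int\xi^3\dd t\Big|\le C\|\xi_1\|_2\|\xi\|_4^2\,.
\label{eq:three}
\end{equation}

At any frequency contained in $\xi_1$, the function $q-\omega^2$ has one sign for all $r\ge r_0$, and $|q-\omega^2|\ge7/16$. Let $h$ be $r^{-3/2}$ times a smooth function rising from $0$ at $r_0$ to $1$ at $2r_0$. Multiply the equation $(q-\omega^2)\hat\xi-\hat\xi''=\hat g$ by $h\hat\xi^*$, integrate over $r$ and take the real part:
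\begin{equation}
 \frac7{16}\int h|\hat\xi|^2\dd r\le\int\Big(h|\hat\xi'|^2+\frac12|h''||\hat\xi|^2+h|\hat g||\hat\xi|\Big)\dd r\,.
\end{equation}
The last term is at most $h|\hat\xi|^2/4+h|\hat g|^2$, and $|h''|\le Cr^{-7/2}$. Integrating over these frequencies and using Plancherel's theorem and (\ref{eq:g}), we find
\begin{equation}
 \int_{2r_0}^\infty r^{-3/2}\|\xi_1\|_2^2\,\dd r\le C(\mathcal M+X+E)\,.
\label{eq:off}
\end{equation}
Now insert (\ref{eq:three}) in (\ref{eq:Xi}) and apply the Cauchy-Schwarz inequality in $r$, writing $r^{-2}=r^{-3/4}r^{-5/4}$. With (\ref{eq:off}), (\ref{eq:X}) and $E\le1$ the result is
\begin{equation}
 \Xi\le C\big[(\mathcal M+X+E)^{1/2}X^{1/2}+X+E^{3/2}\big]\le C\sqrt E\,(\mathcal M+E)\,.
\end{equation}
For small enough $c$ this can be absorbed in (\ref{eq:MXi}). Then $\mathcal M$, $\Xi$ and $N$ are all at most $CE$, {\em independently of} $\tau$. By (\ref{eq:QN}) this bounds the time integral of the squared charge deviation.

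Let us also deduce convergence of the field itself, for a global solution in a model with $m_R\le M$. Letting $\tau\to\infty$, the bounds on $N$ and $\mathcal M$ show that $z^2$ is integrable over all $t\ge0$ and any compact range of radii beyond $3\rs$. They also provide a radius $r_*>3\rs$ at which $K$ and $Y$ remain finite. For $r\le r_*$ we write $z''-\ddot z=\tilde qz$, where $0\le\tilde q(t,r)\le M^2$, and set
\begin{equation}
 J(r)\equiv\int_{r_*-r}^{\tau-(r_*-r)}(\dot z^2+z'^2+M^2z^2)\,\dd t\,.
\end{equation}
On differentiating, the endpoint terms combine into $(\dot z\pm z')^2+M^2z^2\ge0$. What remains is $2\int(\tilde q+M^2)zz'\,\dd t\ge-2MJ$. Hence
\begin{equation}
 J(r)\le e^{2M(r_*-r)}J(r_*)\,.
\label{eq:core}
\end{equation}
Thus for any $r_2$ the function $\int_0^{r_2}z^2\dd r$ is integrable over $t\ge0$. Its time derivative is bounded by energy conservation, so it tends to zero. Since $\int_0^{r_2}z'^2\dd r$ stays bounded, $z\to0$ uniformly on $[0,r_2]$. Restoring units, we have proved our main result.

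\medskip
\noindent{\bf Result 2.} {\em Assume (i)--(iii) and a time independent density. There are constants $c,C>0$, depending only on $\lambda$, such that if (\ref{eq:small}) holds, then for every $\tau$ and every $3\rs\le\ell\le1/(32\mb)$
\begin{equation}
 \int_0^\tau\Big\langle\frac{(Q-Q_*)^2}{r^2}\Big\rangle_\ell\dd t\le CE\,.
\label{eq:R2}
\end{equation}
If the solution is global and $m_R$ is bounded, as in the model (\ref{eq:model}), then $F(t,r)\to F_*(r)$ as $t\to\infty$, uniformly on compact subsets of $r>0$.}
\medskip

In particular, the {\em total} time during which the root mean square of $Q-Q_*$ in the shell exceeds $\eta GM_\odot$ is at most
\begin{equation}
 \frac{4C\ell^2E}{(\eta GM_\odot)^2}\,.
\label{eq:time}
\end{equation}
The energy scale $b^2/m_\infty$ in (\ref{eq:small}) belongs to the ambient medium and grows without bound as the medium is diluted at fixed $b$. In our example it is about $0.1E_\odot$, and it exceeds the energy (\ref{eq:sudden}) of sudden formation by a factor of more than $10^4$. For the latter energy, $\ell=1$ AU and $\eta=10^{-5}$, the time (\ref{eq:time}) is of order $10^3C$ yr. We have not evaluated $c$ and $C$, so these figures only indicate the scales involved.

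\section{Summary and Discussion}
\label{sec:summary}

We have shown that in chameleon $f(R)$ models the screened configuration of a spherical star is selected by the evolution of the scalaron. Below an energy threshold set by the ambient medium the field converges to it, and the time spent at any given distance from the screened charge is bounded by Eqn.~(\ref{eq:time}). Above the threshold, and for arbitrary radial motion of the stellar matter, the mean square charge obeys the explicit bounds (\ref{eq:R1a}) and (\ref{eq:R1b}). None of these estimates deteriorates as the scalaron inside the star is made heavier. The condition $m_R^2\lesssim1/\rs^2$ of Ref.~\cite{KS} is therefore not needed, and with it goes the conflict between naturalness and time stability.

The exponential sensitivity noted in Ref.~\cite{KS} is real, but it concerns central values, which the evolution does not hold fixed. The inequality (\ref{eq:side}) reads the same equation in the opposite direction. If the exterior field is nearly static and has the wrong charge, then the deviation keeps its sign all the way inwards, and a positive $m_R^2$ only increases it. Such a field cannot be regular at the center. A wrong charge thus forces sizeable derivatives of $r(F-F_*)$ outside the star, and these are paid for from a finite supply of energy. The exponential survives only in Eqn.~(\ref{eq:core}), which leaves room for very long-lived excitations hidden in the core.

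Our results have limits. They assume spherical symmetry, the weak field form of the trace equation and a uniform ambient medium. Exact convergence is proved for a fixed density profile, while moving matter is covered only by Eqn.~(\ref{eq:R1b}). We have not followed the collapse of a protostellar cloud, but the scalaron configuration that it leaves behind enters only through its energy. Above the threshold we cannot exclude long-lived oscillations of the scalaron in the surrounding medium. Finally, without an $R^2$ term the estimates hold only until a curvature singularity forms, if one does.

Nothing here relaxes the observational bound on the ambient value $b$ of the scalaron. What we have established is that, within the above limits, a model which meets that bound needs no further tuning of boundary conditions to give $\gamma_{\rm PPN}\approx1$.

\end{document}
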